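# The Communication Complexity of Convex Optimization: Saving Bits via Modulo-Lattice Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals each hold a convex Lipschitz function on $[0,1]^d$ and wish to minimize the sum to within $\varepsilon$. Tsitsiklis and Luo (1987) showed that $\Theta(\log(1/\varepsilon))$ bits of communication are necessary and sufficient when $d=1$. For $d\ge2$ they left a gap between $d\log(1/\varepsilon)$ and $d^2\log(1/\varepsilon)\log(d/\varepsilon)$. We give a deterministic scheme that uses $O(d^2\log(1/\varepsilon))$ bits, which determines the dependence on $\varepsilon$ in every dimension. We also show that $\Omega(d^{3/2}\log(1/\varepsilon))$ bits are necessary for polynomially small $\varepsilon$, so the cost per bit of accuracy is superlinear in $d$. The scheme combines a least-squares cutting-plane method with modulo-lattice refinement.

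## I. Introduction

The number of bits needed to minimize a sum of two privately held convex functions was first studied by Tsitsiklis and Luo [1]. Their upper bound runs the center-of-gravity method for $O(d\log(1/\varepsilon))$ rounds and spends $O(\log(d/\varepsilon))$ bits per coordinate in each round. Accuracy is thus paid for twice. Their lower bound, $\Omega(d\log(1/\varepsilon))$, is essentially the length of the answer. To our knowledge, the later bounds for general nonsmooth convex problems [2], [3] also pay for accuracy twice, and no lower bound superlinear in $d$ by a polynomial factor was known.

Ben-Yishai and Shayevitz [4] studied a different problem, the reliability of the Gaussian channel with noisy feedback. In their version of the Schalkwijk–Kailath (S-K) scheme, one terminal holds a large vector that nearly equals a vector held by the other. It sends this vector modulo a lattice, and the other terminal removes the ambiguity using its own vector as side information. The cost of a round then depends only on the small difference.

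The same situation arises in optimization, since near a minimizer the two private gradients are large but nearly cancel. We design a cutting-plane method whose query point minimizes a sum of two private quadratics. This point can be tracked by S-K steps over a modulo-lattice link, at a constant number of bits per coordinate, and no cut is ever described to the other terminal. This gives the upper bound (Theorem 1). A separate adversary argument gives the lower bound (Theorem 2). A factor of $\sqrt d$ between them remains open.

Modulo quantization of gradients was used for smooth, well-conditioned problems in [6], [7], and a similar device was used for regression in [3]. The protocol of [2] rounds each cut in a local norm. Combined with the epigraph formulation used here, that technique should also avoid the second factor of $\log(1/\varepsilon)$, but with extra logarithms of $d$. Discarding cuts of small leverage is due to Vaidya [8], and tracking a Hessian by compressed corrections appears in [9]. Our lower bound builds on the thickness method of [10] and its version for equality [11]. The added difficulty is that the adversary must produce a well-conditioned matrix.

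## II. Preliminaries

Logarithms are binary unless written $\ln$. The Euclidean norm is $|\cdot|$, and $|y|_G^2=y^TGy$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

### A. Lattices and Nets

(i) There is a lattice $\Lambda\subset\mathbb R^D$ with minimum distance at least $1/16$ and covering radius at most $1/8$. We recall Rogers' argument [12]. Start from $\mathbb Z^D$. While some $p\in\frac12\Lambda$ is at distance at least $1$ from $\Lambda$, replace $\Lambda$ by $\Lambda\cup(p+\Lambda)$. This halves the cell volume and keeps the minimum distance at least $1$, so the process stops. The covering radius $\mu$ then satisfies $\mu\le\mu/2+1$. Now scale by $1/16$.

(ii) Let $\mathbb Q[\cdot]$ be nearest-neighbor quantization to $\Lambda$, and let $\mathbb M[\cdot]$ be reduction modulo $256\Lambda$ into the Voronoi cell. Then $\mathbb M[s]=s$ whenever $|s|<8$.

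(iii) There is a set $\mathcal N$ of at most $9^D$ unit vectors with $\max_{v\in\mathcal N}|v^TEv|\ge\|E\|/2$ for every symmetric $E$ [13, Lemmas 5.2 and 5.4].

### B. Exchange with Side Information

The following is a digital form of the modulo-lattice transmission of [4], [5].

**Lemma 1.** *Suppose the terminals hold $s_A,s_B\in\mathbb R^D$ with $|s_A+s_B|\le4$. With $16D$ bits, both can learn the same vector $\hat s$ satisfying $|\hat s-s_A-s_B|\le1/4$.*

*Proof.* Terminal A sends $\mathbb M[\mathbb Q[s_A]]$, which takes $256^D$ values. Terminal B computes
$$\mathbb M\big[\mathbb M[\mathbb Q[s_A]]+s_B\big]=\mathbb M\big[\mathbb Q[s_A]+s_B\big]=\mathbb Q[s_A]+s_B,$$
and so learns $\mathbb Q[s_A]$. The terminals then swap roles, and set $\hat s=\mathbb Q[s_A]+\mathbb Q[s_B]$. ∎

### C. Rank-One Updates

Let $V(y)=\min V+|y-m|_G^2$, and let $\ell$ be affine with gradient $a$. Put $r=\ell(m)$ and $\tau=|a|_{G^{-1}}^2$. If $1+w\tau>0$, then $V'=V+w\ell^2$ has matrix $G'=G+waa^T$ and minimizer $m'=m-\frac{wr}{1+w\tau}G^{-1}a$. Consequently
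$$|m'-m|_G=\frac{|wr|\sqrt\tau}{1+w\tau},\qquad \ell(m')=\frac r{1+w\tau},\tag{1}$$
$$\min V'=\min V+\frac{wr^2}{1+w\tau},\qquad \det G'=(1+w\tau)\det G.\tag{2}$$

## III. Setup

Terminals A and B hold convex functions $f_A,f_B:[0,1]^d\to\mathbb R$, each $1$-Lipschitz in the $\ell_\infty$ norm. They exchange bits over a noiseless link according to a deterministic protocol, and local computation is free. The transcript must determine a point $x\in[0,1]^d$ with
$$f_A(x)+f_B(x)\le f^*+\varepsilon,\qquad f^*=\min(f_A+f_B).$$
We write $C(d,\varepsilon)$ for the least worst-case number of bits of such a protocol, and assume $\varepsilon\le1/2$.

## IV. Description of the Scheme

Subtracting constants, assume $f_i(0)=0$, so that $|f_i|\le1$. Let $D=d+2$ and $y=(x,t_A,t_B)\in\mathbb R^D$. Terminal $i$ knows the closed convex set
$$K_i=\{y:\ x\in[0,1]^d,\ t_i\ge f_i(x)\}.$$
The task is to minimize $t_A+t_B$ over $K_A\cap K_B$.

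Each terminal keeps a private list of affine functions, called *terms*. With $\ell_j$ running over both lists and $a_j=\nabla\ell_j$, define
$$V(y)=|y|^2+\sum_j\ell_j(y)^2,\qquad G=I+\sum_ja_ja_j^T,\qquad m=\arg\min V.$$
Neither terminal knows $G$ or $m$. Write $G=I+G_A+G_B$ according to who owns each term. Likewise write
$$\tfrac12\nabla V(y)=G(y-m)=g_A(y)+g_B(y),$$
assigning $|y|^2$ to Terminal A.

The terminals share a point $\hat y$, a scale $\rho$, and matrices $\hat G_A,\hat G_B$. Put $\hat G=I+\hat G_A+\hat G_B$ and $E_i=G_i-\hat G_i$, so that Terminal $i$ knows $E_i$. Fix $\rho_0=2^{-8}$ and $\delta=1/200$. The number of cuts $N_0$ is set in Section V.

**(A) Initialization.** Both lists are empty, $\hat y=0$, $\hat G_A=\hat G_B=0$ and $\rho=\rho_0$.

**(B) Iteration.** Each terminal announces whether it owns a term with $\ell_j(\hat y)<4\rho$. Exactly one of three steps follows, with Terminal A acting if both could.

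- *Weaken*, if such a term exists. Its owner deletes it if $|a_j|^2_{\hat G^{-1}}\le1/1250$, and otherwise *shrinks* it by multiplying it by $\sqrt{24/25}$. The scale $\rho$ is halved.
- *Zoom out*, if no such term exists and $\rho<\rho_0$. The scale $\rho$ is doubled.
- *Cut*, if no such term exists and $\rho=\rho_0$. Each terminal announces whether $\hat y\in K_i$. If $\hat y\notin K_i$, Terminal $i$ picks $a\ne0$ with $a^T(y-\hat y)\le0$ on $K_i$. If $\hat y$ lies in both sets, it is *recorded*, and Terminal A picks $a=(0,1,1)$. The acting terminal scales $a$ by a positive factor so that $|a|_{\hat G^{-1}}^2=\rho_0^2/8$, and adds the term $1+a^T(y-\hat y)$.

A weakening or a cut is followed by two updates, in this order.

- *Matrix update.* Let $R=\hat G^{1/2}$, frozen for the duration of the update. While $\|R^{-1}E_iR^{-1}\|>\delta$, Terminal $i$ sends some $v\in\mathcal N$ and a sign $\sigma$ with $\sigma v^TR^{-1}E_iR^{-1}v\ge\delta/2$. Both terminals then add $\sigma\frac\delta2Rvv^TR$ to $\hat G_i$.
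- *S-K update.* With the new $\hat G$ and $\rho$, apply Lemma 1 to $s_i=\hat G^{-1/2}g_i(\hat y)/\rho$. Replace $\hat y$ by $\hat y-\rho\hat G^{-1/2}\hat s$.

**(C) Output.** After $N_0$ cuts, output the $x$-part of the recorded point with the least $t_A+t_B$.

## V. Analysis and Parameter Setting

We first show that the shared quantities follow the private ones.

**Lemma 2.** *At the start of every iteration,*
$$\|\hat G^{-1/2}E_i\hat G^{-1/2}\|\le2\delta,\qquad|\hat y-m|_G\le\rho,\qquad \ell_j(m)\ge\rho\ \text{ for all } j.\tag{3}$$
*Moreover, the hypothesis of Lemma 1 holds in every S-K update.*

*Proof.* The claim holds initially. Assume (3), and use primes for values after the iteration. The first inequality gives
$$\|\hat G^{-1/2}G\hat G^{-1/2}-I\|\le4\delta,\tag{4}$$
so $|a|^2_{G^{-1}}$ and $|a|^2_{\hat G^{-1}}$ agree within a factor of $2$. Since $|a_j|_{G^{-1}}\le1$, every term is $1$-Lipschitz in $|\cdot|_G$. In particular $|\ell_j(\hat y)-\ell_j(m)|\le\rho$.

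In a zoom-out all $\ell_j(m)\ge3\rho$, so (3) is preserved.

In a cut, apply (1) with $w=1$ and
$$\rho_0^2/16\le\tau\le\rho_0^2/4,\qquad |r-1|\le\rho_0^2.\tag{5}$$
This gives $|m'-m|_G\le\rho_0$. At $m'$ the old terms are at least $2\rho_0$, and the new term is at least $1/2$.

In a weakening, $\rho\le r<5\rho$. A deletion has $w=-1$ and $\tau\le1/625$. A shrink has $w=-1/25$ and $1/2500\le\tau\le1$. In both cases (1) gives $|m'-m|_G\le5\rho/24$. All remaining terms, including a shrunk one, are therefore at least $\rho/2=\rho'$ at $m'$.

For both cuts and weakenings we have obtained
$$|w|\tau\le1/25,\qquad|\hat y-m'|_{G'}\le3\rho'.\tag{6}$$

For the matrix update, use coordinates in which the old $\hat G$ is $I$. A suitable $v$ exists by (iii). Each correction changes $\|E_i\|_F^2$ by $-\delta|v^TE_iv|+\delta^2/4\le-\delta^2/4$. The loop therefore ends, with $\|E_i'\|\le\delta$. By (4) and (6), $\|G'-G\|\le1/20$. Since $\hat G'=G'-E_A'-E_B'$,
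$$\|\hat G'-I\|\le4\delta+\tfrac1{20}+2\delta<\tfrac1{10}.\tag{7}$$
This restores the first inequality of (3), and with it (4).

For the S-K update, drop the primes and let $e=\hat y-m$, so that $|e|_G\le3\rho$. Then $s=s_A+s_B=\hat G^{-1/2}Ge/\rho$ has norm at most $3\sqrt{1+4\delta}<4$, and Lemma 1 applies. The new error is
$$(I-\hat G^{-1}G)e-\rho\hat G^{-1/2}(\hat s-s).$$
Its $G$-norm is at most $12\delta\rho+\frac14\sqrt{1+4\delta}\,\rho<\rho$. ∎

In the language of [4], modulo aliasing never occurs. The scheme follows the same path as the coupled system that sends the unreduced lattice points.

**Lemma 3.** *The first $T$ iterations use $O(DT)$ bits.*

*Proof.* Each matrix correction and each S-K update costs $O(D)$ bits, so it suffices to count corrections. Consider
$$\Phi=\sum_{i}\operatorname{tr}(\hat G^{-1}E_i\hat G^{-1}E_i),$$
which is nonnegative and initially zero. Take an iteration with $c$ corrections, in the coordinates used above.

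The rank-one change of $G_i$ has norm at most $1/20$, so it raises $\Phi$ by at most $4\delta/20+1/400<1$. The corrections then lower $\Phi$ by at least $c\delta^2/4$.

It remains to replace the normalization $I$ by $P=\hat G'^{-1}$. By (7), $\|P\|\le10/9$, and also $\|P-I\|_1\le\|P\|c\delta/2$. For $E=E_i'$,
$$\operatorname{tr}(PEPE)-\operatorname{tr}E^2=\operatorname{tr}\big((P-I)(EPE+E^2)\big)\le\|P-I\|_1(\|P\|+1)\delta^2\le\tfrac32c\delta^3.$$
The total change of $\Phi$ is at most $1-c\delta^2/4+3c\delta^3\le1-c\delta^2/8$. Hence there are at most $8T/\delta^2$ corrections. ∎

Next we show that cuts make steady progress.

**Lemma 4.** *At any time when $N$ cuts have been made, there have been at most $5N$ iterations, and $\min V\ge N/4$.*

*Proof.* There are at most $N$ deletions. By (2), a cut raises $\ln\det G$ by at most $2^{-18}$, a deletion lowers it, and a shrink lowers it by at least $1/62500>2^{-18}$. Since $\ln\det G\ge0$, there are at most $N$ shrinks. Zoom-outs cannot outnumber weakenings, which gives the first claim.

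By (2) and (5), a cut raises $\min V$ by at least $1/2$. A weakening lowers it by at most $27\rho_0^2$. Thus $\min V\ge N/2-54\rho_0^2N\ge N/4$. ∎

The next lemma limits that progress. Let $\nu=\varepsilon/8$, and call a term *short* if $|a_j|<1/\nu$.

**Lemma 5.** *At any time there are $O(D\log(1/\varepsilon))$ short terms.*

*Proof.* Order the current terms by insertion time, and let $G_{<j}=I+\sum_{l<j}a_la_l^T$. We claim that
$$a_j^TG_{<j}^{-1}a_j\ge\kappa:=\rho_0^2/16.$$
This holds at insertion by (5). Weakening an earlier term only increases the left side. Just after term $j$ itself is shrunk, the left side is at least $\frac{24}{25}\cdot\frac1{2500}>\kappa$, because $G_{<j}\preceq G$.

The inequality persists if $G_{<j}$ is restricted to short terms. If there are $M$ of them, (2) and the arithmetic–geometric mean inequality give
$$(1+\kappa)^M\le\det\Big(I+\sum_{j\text{ short}}a_ja_j^T\Big)\le\Big(1+\frac M{D\nu^2}\Big)^D.$$
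So $u=M/D$ satisfies $u\ln(1+\kappa)\le\ln(1+u)+2\ln(1/\nu)$, whence $u=O(\log(1/\varepsilon))$. ∎

We can now set $N_0$. Let $x^0$ minimize $f_A+f_B$. Choose $x^*\in[\nu,1-\nu]^d$ with $\|x^*-x^0\|_\infty\le\nu$, and put
$$y^*=\big(x^*,\,f_A(x^0)+3\nu,\,f_B(x^0)+3\nu\big).$$
Then $|y^*|^2\le2D$. The Euclidean ball of radius $\nu$ about $y^*$ lies in $K_A\cap K_B$, and $t_A+t_B\le f^*+\varepsilon$ on it.

Suppose no recorded point has $t_A+t_B\le f^*+\varepsilon$. Then every term is at most $1$ on this ball when inserted, and remains so after shrinking. Hence $\ell_j(y^*)\le1-\nu|a_j|$.

By (3), all terms are positive at $m$. The convex function
$$V_+(y)=|y|^2+\sum_j\max\{\ell_j(y),0\}^2$$
therefore agrees with $V$ near $m$, and is minimized there. Only short terms contribute to $V_+(y^*)$, each at most $1$. Lemmas 4 and 5 give
$$N_0/4\le\min V\le V_+(y^*)\le c_0D\log(1/\varepsilon)$$
for an absolute constant $c_0$.

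Setting $N_0=\lfloor4c_0D\log(1/\varepsilon)\rfloor+1$ makes this impossible. So the output satisfies $f_A(x)+f_B(x)\le t_A+t_B\le f^*+\varepsilon$. Counting bits by Lemmas 3 and 4 proves our main result.

**Theorem 1.** *For all $d\ge1$ and $0<\varepsilon\le1/2$,*
$$C(d,\varepsilon)=O\big(d^2\log(1/\varepsilon)\big).$$
*Together with the lower bound of [1], this gives $C(d,\varepsilon)=\Theta(\log(1/\varepsilon))$ as $\varepsilon\to0$, for every fixed $d$.*

## VI. A Lower Bound

Fix integers $T\ge1$, $k=7T$, $n=150k^2$ and $q\ge n$. Put
$$H=n\log q,\qquad b=\lfloor H/4\rfloor,\qquad\beta=6k^2\log q=H/25,\qquad\Gamma=q^{20}.$$
The terminals now hold matrices $A,B\in\{1,\dots,q\}^{n\times k}$. Superscripts select columns and subscripts select rows. Each node $v$ of a protocol tree is reached by a rectangle of inputs $\mathcal X_v\times\mathcal Y_v$.

For a row vector $r$ and a matrix $W$, let $\|r\|_W=\min\{|\lambda|:r=\lambda^TW\}$, which is infinite outside the row space of $W$. This quantity is homogeneous and subadditive in $r$, and does not increase when rows are appended to $W$.

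### A. Configurations

Call a list of rows *free* if each row $r$ satisfies $\|r\|_W>\Gamma$, where $W$ consists of the preceding rows.

**Lemma 6.** *A free list of rows of $A-B$ that has rank $s$ has length at most $1.1s$.*

*Proof.* Append the $l$ rows one at a time, and follow the product of the nonzero eigenvalues of $W^TW$. A row in the current span multiplies it by $1+\|r\|_W^2>\Gamma^2$. Any other row multiplies it by its squared distance from that span. The product of these squared distances is the Gram determinant of independent integer vectors, so it is at least $1$. Every eigenvalue is at most $nkq^2\le q^4$. Hence $\Gamma^{2(l-s)}\le q^{4s}$. ∎

A *configuration* for $B\in\mathcal Y_v$ at $v$ is a triple $(U,J,A)$ such that:

- $U$ is a set of columns, and $J$ is an ordered list of distinct row indices;
- $A\in\mathcal X_v$ and $A^U=B^U$;
- $W=(A-B)_J$ is free.

Lemma 6 gives
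$$|J|\le1.1(k-|U|).\tag{8}$$
The *signature* of the configuration is $(v,U,J,A_J,B_J)$. For a given $v$ there are at most $2^k(n+1)^{1.1k}q^{2.2k^2}<2^\beta$ signatures.

A configuration $(U',J',A')$ for the same $B$ *extends* $(U,J,A)$ if $U'\subseteq U$, $J$ is a prefix of $J'$, and $A'_J=A_J$. A configuration is *saturated* if it has no extension at the same node with the same $U$ and a longer $J$.

**Lemma 7.** *Suppose $B$ and $B'$ have saturated configurations with the same signature, and $B^U=B'^U$. Then every row $\Delta$ of $B-B'$ satisfies $\|\Delta\|_W\le2\Gamma$.*

*Proof.* Let $(U,J,A')$ be the configuration for $B'$. It is also a configuration for $B$, and extends the given one. By saturation, all rows of $A'-B$ and of $A'-B'$ have $W$-norm at most $\Gamma$. Subtract. ∎

### B. The Adversary

**Lemma 8.** *Every protocol of depth at most $Tb$ has a leaf containing two inputs $(A,B)$ and $(\tilde A,B)$ such that $A-B$ has a zero column, while*
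$$\|e_i\|_{\tilde A-B}\le4k\Gamma\quad\text{for every standard basis row } e_i.$$

*Proof.* Let $B$ be uniformly distributed. All objects below are functions of $B$, with choices made by a fixed rule. For two such functions $X,Y$, let $h(X|Y)$ be minus the logarithm of the conditional probability of the realized value of $X$ given that of $Y$. It is nonnegative and obeys the chain rule, so
$$h(X|Y,Z)\ge h(X|Y)-h(Z|Y).\tag{9}$$
If $X$ takes at most $2^c$ values for each value of $Y$, then
$$\Pr\{h(X|Y)>c+\beta\}\le2^{-\beta}.\tag{10}$$

*Step 1: construction.* Let $v_0$ be the root, $\Pi_0=v_0$, and $\mathcal C_0=(\{1,\dots,k\},\emptyset,B)$. For $t=1,\dots,T$, suppose $\mathcal C_{t-1}=(U_{t-1},J_{t-1},A^{(t-1)})$ is given. Run the protocol from $v_{t-1}$ on $(A^{(t-1)},B)$ for $b$ bits, or until it halts, and let $v_t$ be the node reached. Then $\mathcal C_{t-1}$ is also a configuration at $v_t$.

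Let $\Pi_t$ consist of $\Pi_{t-1}$, the signature of $\mathcal C_{t-1}$, and $v_t$. Let $\mathcal C_t$ be an extension of $\mathcal C_{t-1}$ at $v_t$ that maximizes
$$S_t(U,J)=\frac H6|J|-\frac H4(k-|U|)+h(B^U|\Pi_t)-|U|H.$$
Each $\mathcal C_t$ is saturated. Denote its free list by $W_t$, and note that $W_{t-1}$ is a prefix of $W_t$.

For $0\le t\le T$ and $i\in U_t$, also choose a saturated extension $\mathcal C_t^i$ of $\mathcal C_t$ at $v_t$ with column set $U_t\setminus i$. The node $v_T$ is a leaf. At this leaf choose a saturated extension $\mathcal C_{T+1}$ of $\mathcal C_T$ with $U_{T+1}=\emptyset$.

Let $Z_t^i$ list the signatures of $\mathcal C_{t-1},\mathcal C_{t-1}^i,\mathcal C_t,\mathcal C_t^i$, with a null symbol for any that is undefined. Given $\Pi_{t-1}$, it takes at most $2^{b+4\beta}$ values. By (10) and a union bound over at most $4(T+2)k2^k<2^\beta$ events, some $B$ satisfies, for all $t$, all $U$ and all $i\in U$,
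$$h(B^U|\Pi_t)\le|U|H+\beta,\qquad h(B^i|B^{U\setminus i},\Pi_t)\le H+\beta,\tag{11}$$
$$h(\Pi_t|\Pi_{t-1})\le b+2\beta,\qquad h(Z_t^i|B^{U\setminus i},\Pi_{t-1})\le b+5\beta.\tag{12}$$
Fix this $B$.

*Step 2: a zero column survives.* We have $S_0(\mathcal C_0)=0$. By maximality, (9) and (12),
$$S_t(\mathcal C_t)\ge S_t(\mathcal C_{t-1})\ge S_{t-1}(\mathcal C_{t-1})-H/3.$$
By (8) and (11), $S_T(\mathcal C_T)\le\beta-\frac H{15}(k-|U_T|)$. Thus $k-|U_T|\le5T+1<k$, and $A^{(T)}-B$ has a zero column.

*Step 3: consequences of maximality.* Let $1\le t\le T$, $U=U_t$ and $i\in U$. Removing $i$ from $U$ changes $S_t$ by $\frac34H-h(B^i|B^{U\setminus i},\Pi_t)$. Therefore
$$h(B^i|B^{U\setminus i},\Pi_t)\ge\tfrac34H.\tag{13}$$
If two or more rows were also appended, the change would be at least $H/12-\beta>0$ by (11). Hence $\mathcal C_t^i$ has at most one row beyond $W_t$. Both conclusions also hold for $t=0$, by independence of the columns and by (8).

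*Step 4: conditioning.* Fix $i$, and take any $t\le T+1$ with $i\in U_{t-1}$. Put $U=U_{t-1}$. By (9), (12) and (13),
$$h(B^i|B^{U\setminus i},\Pi_{t-1},Z_t^i)\ge\tfrac34H-b-5\beta>0.$$
So some $B'$ has the same $Z_t^i$ as $B$, agrees with $B$ on the columns $U_{t-1}\setminus i$, and differs in column $i$. Take a row $\Delta$ of $B-B'$ whose $i$th entry is nonzero. A bar will denote division of a row by its $i$th entry. For $\Delta$ that entry has absolute value at least $1$.

Apply Lemma 7 to $\mathcal C_{t-1}^i$. Since $W_{t-1}$ vanishes in column $i$, the single extra row $r_{t-1}$ of $\mathcal C_{t-1}^i$ must exist and have a nonzero $i$th entry. Comparing $i$th entries determines its coefficient in the representation of $\Delta$, and we get
$$\|\bar\Delta-\bar r_{t-1}\|_{W_{t-1}}\le2\Gamma.$$

If $i\in U_t$, the same argument for $\mathcal C_t^i$ gives $\|\bar\Delta-\bar r_t\|_{W_t}\le2\Gamma$, so
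$$\|\bar r_t-\bar r_{t-1}\|_{W_t}\le4\Gamma.$$
If $i\notin U_t$, Lemma 7 applied to $\mathcal C_t$ gives $\|\bar\Delta\|_{W_t}\le2\Gamma$, so
$$\|\bar r_{t-1}\|_{W_t}\le4\Gamma.$$

The row $r_0$ is supported on column $i$, so $\bar r_0=e_i$. Summing these bounds up to the first $t$ with $i\notin U_t$ gives $\|e_i\|_{W_{T+1}}\le4(T+1)\Gamma\le4k\Gamma$. The rows of $W_{T+1}$ are rows of $A^{(T+1)}-B$. We may therefore take $A=A^{(T)}$ and $\tilde A=A^{(T+1)}$. ∎

### C. Reduction to Optimization

Let $d\ge n+k$. For $x\in[0,1]^k$ and $z\in[0,1]^n$, ignoring any remaining coordinates, define
$$f_A(x,z)=\frac13\Big\|z-\frac{Ax}{kq}\Big\|_\infty+\frac1{3k}\Big|\sum_ix_i-1\Big|.$$
Define $f_B$ in the same way from $B$. Both functions are convex, nonnegative and $1$-Lipschitz. Run an optimal protocol, and then let each terminal announce whether its function is at most $\varepsilon$ at the output $(x,z)$.

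Suppose $C(d,\varepsilon)+2\le Tb$ and $\varepsilon\le q^{-23}$, and take the leaf given by Lemma 8. Since $A-B$ has a zero column, $f^*=0$ on the input $(A,B)$. Both announcements at this leaf are thus positive, and they are equally valid for $(\tilde A,B)$. Hence
$$\sum_ix_i\ge1-3k\varepsilon\ge\tfrac12,\qquad\|(\tilde A-B)x\|_\infty\le6kq\varepsilon.$$
But $|x_i|\le\|e_i\|_{\tilde A-B}\,|(\tilde A-B)x|$, so
$$\sum_ix_i\le24k^3\sqrt n\,q^{21}\varepsilon<\tfrac12,$$
a contradiction.

Now take $T$ as large as $n+k\le d$ allows, and $q=\lfloor\varepsilon^{-1/23}\rfloor$. Since $Tb=\Omega(k^3\log q)$, we obtain the following.

**Theorem 2.** *There is an absolute constant $d_0$ such that, for $d\ge d_0$ and $\varepsilon\le d^{-23}$,*
$$C(d,\varepsilon)=\Omega\big(d^{3/2}\log(1/\varepsilon)\big).$$

## VII. Discussion

Theorems 1 and 2 improve both bounds of [1]. Each further bit of accuracy costs, in amortized terms, a number of communicated bits that depends on $d$ alone and lies between $\Omega(d^{3/2})$ and $O(d^2)$. We have not determined the exponent. The loss in Section VI comes from requiring a whole signature, about $k^2\log q$ bits, to be shorter than one column, which forces $n\gtrsim k^2$. The lower bound applies to deterministic protocols only.

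The scheme evaluates each function and one subgradient at only $O(d\log(1/\varepsilon))$ points. This is the optimal order even for a single machine [14], and the communication amounts to $O(1)$ bits per coordinate per evaluation. The high-dimensional lattice is needed for this constant: with the scalar lattice $\mathbb Z^D$, the argument of Lemma 1 would cost $\Theta(D\log D)$ bits. We make no claim about running time, since both the lattice quantizer and the search over $\mathcal N$ may be slow.

## References

[1] J. N. Tsitsiklis and Z.-Q. Luo, "Communication complexity of convex optimization," *J. Complexity*, vol. 3, pp. 231–243, 1987.

[2] S. S. Vempala, R. Wang and D. P. Woodruff, "The communication complexity of optimization," *SODA*, 2020.

[3] M. Ghadiri, Y. T. Lee, S. Padmanabhan, W. Swartworth, D. P. Woodruff and G. Ye, "Improving the bit complexity of communication for distributed convex optimization," *STOC*, 2024.

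[4] A. Ben-Yishai and O. Shayevitz, "The Gaussian channel with noisy feedback: Improving reliability via interaction," arXiv preprint, 2015.

[5] Y. Kochman and R. Zamir, "Joint Wyner–Ziv/dirty-paper coding by modulo-lattice modulation," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] P. Davies, V. Gurunathan, N. Moshrefi, S. Ashkboos and D. Alistarh, "New bounds for distributed mean estimation and variance reduction," *ICLR*, 2021.

[7] J. H. Korhonen and D. Alistarh, "Towards tight communication lower bounds for distributed optimisation," *NeurIPS*, 2021.

[8] P. M. Vaidya, "A new algorithm for minimizing convex functions over convex sets," *Math. Programming*, vol. 73, 1996.

[9] M. Safaryan, R. Islamov, X. Qian and P. Richtárik, "FedNL: Making Newton-type methods applicable to federated learning," *ICML*, 2022.

[10] R. Raz and P. McKenzie, "Separation of the monotone NC hierarchy," *Combinatorica*, vol. 19, 1999.

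[11] B. Loff and S. Mukhopadhyay, "Lifting theorems for equality," *STACS*, 2019.

[12] C. A. Rogers, "A note on coverings and packings," *J. London Math. Soc.*, vol. 25, 1950.

[13] R. Vershynin, "Introduction to the non-asymptotic analysis of random matrices," in *Compressed Sensing*, Cambridge University Press, 2012.

[14] A. S. Nemirovsky and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
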